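\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\operatorname{poly}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}
\title{The Optimal Approximation Ratio for Counting\\ Independent Sets of a Given Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davies and Perkins proved that approximately counting independent sets of a given size in $n$-vertex graphs of maximum degree $\Delta$ is tractable below a critical density $\alpha_c(\Delta)$ and hard above it. We determine how well this count can be approximated in polynomial time above the threshold. For sets of size $k=(1+\eta)\alpha_c n\le n/(\Delta+1)$ we give (i) a randomized polynomial-time algorithm with approximation ratio $\exp(O(\eta^3n/\Delta))$, where the constant is absolute and $\Delta$ may grow with $n$; and (ii) a proof that, for each fixed $\Delta$, this ratio is optimal up to the constant in the exponent unless NP=RP. The lower bound holds at every fixed density in this range, and also for $k-\alpha_cn\sim n^\beta$ with $2/3<\beta<1$. We also give an approximation scheme and a sampler with running time $\exp(O(\eta^3n/\Delta))\poly(n,1/\eps)$, and we find the optimal ratio for the hard-core partition function just above the uniqueness threshold.
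\end{abstract}

\section{Introduction}

Let $i_k(G)$ be the number of independent sets of size $k$ in a graph $G$. These numbers are the coefficients of $Z_G(\lam)=\sum_k i_k(G)\lam^k$, the partition function of the hard-core model $\mu_{G,\lam}$, which gives an independent set $I$ probability $\lam^{|I|}/Z_G(\lam)$. On graphs of maximum degree $\Delta\ge3$, approximating $Z_G(\lam)$ is tractable below
\[ \lam_c=\lam_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta} \]
by work of Weitz~\cite{Wei06}, and it is hard above $\lam_c$ unless NP=RP~\cite{Sly10,SS14,GSV15}.

Davies and Perkins~\cite{DP} located the corresponding threshold for the coefficients at the density
\[ \alpha_c=\alpha_c(\Delta)=\frac{\lam_c}{1+(\Delta+1)\lam_c}\,. \]
For fixed $\Delta$ they gave a fully polynomial randomized approximation scheme (FPRAS) for $i_{\lfloor\alpha n\rfloor}(G)$ when $\alpha<\alpha_c$, and they ruled out every constant-factor approximation when $\alpha_c<\alpha<1/2$. Their theorem does not say what can still be computed at or above $\alpha_c$. In particular, they asked whether even a factor $e^{cn}$ is hard to achieve there.

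We show that it is, and we find how the best constant $c$ depends on the density: it vanishes like $(\alpha-\alpha_c)^3$. The upper bound comes from a new algorithm that works above the threshold. It repeatedly samples from the \emph{critical} hard-core model and freezes a few occupied vertices each time. An importance weight corrects for using the wrong fugacity, and we control this weight through a square-root bound on the response of the marginals to a change of fugacity.

\subsection{Preliminaries}

We call $\hat z$ a \emph{relative $x$-approximation} to $z$ if $e^{-x}z\le\hat z\le e^xz$. Here $x$ may be large. Randomized counting algorithms succeed with probability at least $3/4$, which can be amplified by taking medians. An \emph{$\eps$-approximate sample} has law within total variation distance $\eps$ of its target. Numerical inputs are rational, and $3\le\Delta<n$.

We write $N[S]$ for the closed neighborhood of $S$, and $P_3(G)$ for the number of induced three-vertex paths in $G$. The expected size of a sample from $\mu_{G,\lam}$ is $\EE_{G,\lam}|I|$. The expected densities of a sample on $K_{\Delta+1}$ and on $K_{\Delta,\Delta}$ are
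\[ \alpha_K(\lam)=\frac{\lam}{1+(\Delta+1)\lam}\qquad\text{and}\qquad \alpha_B(\lam)=\frac{\lam(1+\lam)^{\Delta-1}}{2(1+\lam)^\Delta-1}\,, \]
so that $\alpha_c=\alpha_K(\lam_c)$. Given $n$, $k$ and $\Delta$, define $\eta$ and $t$ by
\[ k=(1+\eta)\alpha_cn,\qquad t=\max\{\eta,0\}^3\,\alpha_cn\,. \]
Since $\alpha_c=\Theta(1/\Delta)$, we have $t=\Theta(\eta^3n/\Delta)$ when $\eta>0$.

\subsection{Main results}

\begin{theorem}\label{thm:alg}
There is an absolute constant $C$ for which the following hold. The input consists of $\Delta$, an $n$-vertex graph $G$ of maximum degree at most $\Delta$, an integer $1\le k\le n/(\Delta+1)$, and $\eps\in(0,1)$.
\begin{enumerate}
\item A randomized algorithm computes a relative $(Ct+\eps)$-approximation to $i_k(G)$ in time $\poly(n,1/\eps)$.
\item Randomized algorithms compute a relative $\eps$-approximation to $i_k(G)$, and an $\eps$-approximate uniform independent set of size $k$, in time $e^{Ct}\poly(n,1/\eps)$.
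\end{enumerate}
The polynomials do not depend on $\Delta$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix $\Delta\ge3$. Unless \textup{NP=RP}, no randomized polynomial-time algorithm gives a relative $x$-approximation to $i_k(G)$ on $n$-vertex $\Delta$-regular graphs in any of the following cases, where $\alpha$ and $\beta$ are fixed rationals.
\begin{enumerate}
\item $k=\lfloor\alpha n\rfloor$ with $\alpha_c<\alpha\le1/(\Delta+1)$, and $x=c_\Delta t$ for a constant $c_\Delta>0$ depending only on $\Delta$.
\item $k=\lceil\alpha_cn+n^\beta\rceil$ with $2/3<\beta<1$, and $x=ct$ for an absolute constant $c>0$.
\item $k=\lfloor\alpha n\rfloor$ with $\alpha_c<\alpha<1/2$, and $x=c_{\Delta,\alpha}n$ for some $c_{\Delta,\alpha}>0$.
\end{enumerate}
\end{theorem}

Thus at a fixed density $\alpha\in(\alpha_c,1/(\Delta+1)]$ the best polynomial-time ratio is
\[ \exp\big(\Theta_\Delta((\alpha-\alpha_c)^3n)\big). \]
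Part (b) of Theorem~\ref{thm:hard} shows that the dependence on $\Delta$ in Theorem~\ref{thm:alg}(a) is also of the right order. Part (c) answers the question from~\cite{DP}.

Theorem~\ref{thm:alg}(b) is an FPRAS whenever $k\le\alpha_cn+O((n/\Delta)^{2/3}\log^{1/3}n)$, and the exponent $2/3$ cannot be increased. The restriction $k\le n/(\Delta+1)$ in Theorem~\ref{thm:alg}(a) is needed. At any fixed density in $(1/(\Delta+1),1)$ it is NP-hard to decide whether $i_k(G)=0$, as one sees by padding an instance of independent set on cubic graphs with copies of $K_{\Delta+1}$ and isolated vertices.

\subsection{Extension to the hard-core partition function}

The same methods give the optimal ratio for $Z_G$ itself. For $\delta>0$ put
\[ T=T(G,\delta)=\frac{\delta^3n}{\Delta}+\frac{\delta^2P_3(G)}{\Delta^3}\,. \]
Since $P_3(G)\le n\Delta^2/2$, we have $T\le2\delta^2n/\Delta$ for $\delta\le1$.

\begin{theorem}\label{thm:hc}
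Let $\lam=(1+\delta)\lam_c(\Delta)$ with $\delta>0$.
\begin{enumerate}
\item There are absolute constants $C,\delta_0>0$ such that, for $\delta\le\delta_0$ and $n$-vertex graphs of maximum degree at most $\Delta$, randomized algorithms compute a relative $(CT+\eps)$-approximation to $Z_G(\lam)$ in time $\poly(n,1/\eps)$, and a relative $\eps$-approximation in time $e^{CT}\poly(n,1/\eps)$.
\item For every $\Delta\ge3$ there are $c_\Delta,\delta_\Delta>0$ such that the following holds for each fixed rational $\delta\le\delta_\Delta$. Unless \textup{NP=RP}, no randomized polynomial-time algorithm gives a relative $c_\Delta\delta^2m$-approximation to $Z_F(\lam)$ on $m$-vertex $\Delta$-regular graphs $F$.
\end{enumerate}
\end{theorem}

\subsection{Related work}

For fixed $\Delta$ and $\alpha<\alpha_c$, Jain, Perkins, Sah and Sawhney~\cite{JPSS} gave a deterministic approximation scheme and a near-linear-time sampler. Jain, Michelen, Pham and Vuong~\cite{JMPV} proved optimal mixing of the down-up walk in the same range. Chen, Chen, Yin and Zhang~\cite{CCYZ} proved that the hard-core Glauber dynamics mixes in polynomial time at $\lam_c$. This is the only mixing result that we use.

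The closest work is that of Ju, Liu and Yin~\cite{JLY}, which concerns $Z_G((1+\delta)\lam_c)$. They give an approximation scheme with running time $\exp(O(\delta^2n/\Delta))\poly(n,1/\eps)$. For polynomially vanishing $\delta$ they also prove that the ratio $\exp(c\delta^2n/\Delta)$ is hard (Theorem~\ref{thm:JLY} below), following a similar result for dense Ising models~\cite{GSV26}. Our Theorem~\ref{thm:hard}(b) is deduced from theirs. For fixed $\Delta$, one could also obtain Theorem~\ref{thm:alg}(b) by applying their mixing bound to the components of $G$ other than $K_{\Delta+1}$. For growing $\Delta$ that route gives only the exponent $\eta^2n/\Delta$. To our knowledge, the polynomial-time guarantees in Theorems~\ref{thm:alg}(a) and~\ref{thm:hc}(a) have no earlier counterpart.

Several of our tools come from earlier work. The freezing process is the localization process behind the field dynamics~\cite{CFYZ,CE}, run at the critical rates and combined with importance sampling. The potential function in Lemma~\ref{lem:response} is from~\cite{LLY}, and third-order contraction at $\lam_c$ is also used in~\cite{JLY} to bound marginal responses. Padding with complete and complete bipartite graphs is from~\cite{DP}, as is the idea of bounding the probability of a given size through mixing. Theorem~\ref{thm:hc}(b) is a fixed-$\delta$ version of Theorem~\ref{thm:JLY}. Its proof uses the random bipartite gadgets of~\cite{DFJ,MWW,Sly10}, whose dimensions scale with $\delta$ as in~\cite{JLY}.

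\subsection{Further questions}

Our lower bound at fixed density does not track the dependence on $\Delta$.

\begin{question}
Can $c_\Delta$ in Theorem~\ref{thm:hard}(a) be taken to be an absolute constant?
\end{question}

We do not claim that the running time in Theorem~\ref{thm:alg}(b) is optimal. We also leave open whether the algorithms can be derandomized, and whether the sampler can be made polynomial in $\log(1/\eps)$.

\section{Algorithms}\label{sec:alg}

In this section $C$ and $c$ denote positive absolute constants that may change from line to line, and $d=\Delta-1$. From $\lam_c=d^d/(d-1)^{d+1}$ we have
\begin{equation}\label{eq:basic}
\frac{e}{d-1}\le\lam_c\le\frac8d,\qquad(\Delta+1)\lam_c\le16,\qquad\frac{\lam_c}{17}\le\alpha_c\le\lam_c\,.
\end{equation}
We also use that $\mu_{G,\lam}(I\cap U=\emptyset)=Z_{G-U}(\lam)/Z_G(\lam)\ge(1+\lam)^{-|U|}$ for any vertex set $U$.

\begin{theorem}[{\cite{CCYZ}; see also \cite[Theorem 1.12]{CSV}}]\label{thm:crit}
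For all $\Delta\ge3$, all $0<\lam\le\lam_c(\Delta)$ and all $n$-vertex graphs of maximum degree at most $\Delta$, the Glauber dynamics for the hard-core model has relaxation time at most $Cn^C$.
\end{theorem}

For $1/n\le\lam\le\lam_c$ this gives $\eps$-approximate samples in time $\poly(n,\log(1/\eps))$, and by self-reducibility it gives an FPRAS for $Z_G(\lam)$. We analyze our algorithms as if these samples were exact. A coupling shows that this is harmless if the error per sample is much smaller than $\eps$ divided by the number of samples.

\subsection{Weighted sampling above the threshold}

Let $0<\delta\le\delta_0$, where $\delta_0\le1/8$ is a small absolute constant. Put $J=n^2$, $\theta=\delta/J$ and $\lam_j=(1+j\theta)\lam_c$.

\medskip\noindent\textbf{Algorithm Freeze.} Start with $S_0=\emptyset$ and $W_0=1$. For $j=0,1,\dots,J$:
\begin{enumerate}[label=\arabic*.,nosep]
\item Let $F_j=G-N[S_j]$ and sample $I_j$ from $\mu_{F_j,\lam_c}$.
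\item Output the independent set $O_j=S_j\cup I_j$ with weight $W_j$.
\item Form $A_j$ by keeping each vertex of $I_j$ independently with probability $\theta/(1+\theta)$.
\item Set $S_{j+1}=S_j\cup A_j$ and $W_{j+1}=(1+\theta)^{|I_j|}W_j$.
\end{enumerate}

\begin{theorem}\label{thm:freeze}
For $0\le j\le J$ and every independent set $I$ of $G$,
\begin{equation}\label{eq:unbiased}
\EE\big[W_j\one_{O_j=I}\big]=\lam_j^{|I|}/Z_G(\lam_c)\,.
\end{equation}
In particular, $\EE W_j=Z_G(\lam_j)/Z_G(\lam_c)$. The normalized weight $\hat W_j=W_j/\EE W_j$ satisfies
\[ \EE\hat W_j^2\le e^{C(1+T)}\qquad\text{and}\qquad\EE\hat W_j^{-1}\le e^{C(1+T)}. \]
\end{theorem}

Theorem~\ref{thm:hc}(a) follows on taking $j=J$ and estimating $Z_G(\lam_c)$ separately. By Chebyshev's inequality, the mean of $e^{C(1+T)}/\eps^2$ runs is a relative $\eps$-approximation to $\EE W_J$, which takes polynomial time if $T\le1$. If $T>1$, then Markov's inequality applied to $\hat W_J$ and $\hat W_J^{-1}$ shows that a single run is a relative $CT$-approximation with probability at least $9/10$.

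The proof of Theorem~\ref{thm:freeze} needs two lemmas. In both, $G$ has maximum degree at most $\Delta$ and $\lam_c\le\lam\le(1+\delta)\lam_c$.

\begin{lemma}\label{lem:response}
For every vertex $v$ we have $|\log\mu_{G,\lam}(v\notin I)-\log\mu_{G,\lam_c}(v\notin I)|\le C\sqrt\delta/\Delta$.
\end{lemma}

\begin{proof}
Let $R_{G,v}=\mu_{G,\lam}(v\in I)/\mu_{G,\lam}(v\notin I)\le\lam$, so that $\mu_{G,\lam}(v\notin I)=1/(1+R_{G,v})$. If $v$ has neighbors $v_1,v_2,\dots$ and $G_i=G-\{v,v_1,\dots,v_{i-1}\}$, then
\begin{equation}\label{eq:rec}
R_{G,v}=\lam\prod_i(1+R_{G_i,v_i})^{-1},
\end{equation}
and $v_i$ has degree at most $d$ in $G_i$. Define $\psi(R)=2\sqrt d\,\operatorname{arcsinh}\sqrt R$ and $w(R)=\sqrt{dR/(1+R)}$. For $R\le(1+\delta)\lam_c$ we have $w\le3$ and
\begin{equation}\label{eq:pot}
\frac{\partial\psi}{\partial\log R}=w,\qquad\frac{\partial\log(1+R)}{\partial\psi}=\frac wd,\qquad\frac{\partial w}{\partial\psi}=\frac1{2(1+R)}\ge\frac1{12}\,.
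\end{equation}
Put $x=\log(\lam/\lam_c)\le\delta$ and $M=K\sqrt\delta$, where $K$ is a large absolute constant and $\delta_0\le K^{-2}$. We claim that if $v$ has degree at most $d$, then
\begin{equation}\label{eq:claim}
\big|\psi(R_{G,v}(\lam))-\psi(R_{G,v}(\lam_c))-x/2\big|\le M\,.
\end{equation}
By~\eqref{eq:pot} this proves the lemma for such $v$. For $v$ of degree $\Delta$, equation~\eqref{eq:rec} then shows that $\log R_{G,v}$ changes by at most $C\sqrt\delta$, which suffices because $R_{G,v}\le C/\Delta$.

We prove~\eqref{eq:claim} by induction on the number of vertices. Add factors with $R_i=0$ to~\eqref{eq:rec} so that it has exactly $d$ factors $(1+R_i)^{-1}$. Let $f_0$ be the quantity inside the absolute value in~\eqref{eq:claim}, and let $f_i$ be the same quantity for $R_i$. Then $|f_i|\le M$ for $i\ge1$. For $s\in[0,1]$, interpolate $\log\lam$ and each $\psi(R_i)$ linearly between their two values, and define $R_0$ by the recursion. Write $w_i=w(R_i)$, and let $\langle\cdot\rangle$ denote an average over $1\le i\le d$. With $\kappa=w_0\langle w_i\rangle$, the identities~\eqref{eq:pot} give
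\begin{equation}\label{eq:f0}
f_0=\int_0^1\Big[x\Big(w_0-\frac{1+\kappa}2\Big)-w_0\langle w_if_i\rangle\Big]\,\mathrm ds\,.
\end{equation}
Let $\sigma^2=\langle(w_i-1)^2\rangle$. We show that along the whole path
\begin{equation}\label{eq:three}
w_0\ge c,\qquad\Big|w_0-\frac{1+\kappa}2\Big|\le C(\sigma+\delta),\qquad\kappa\le1+\delta-c\sigma^2.
\end{equation}
The first bound holds since $R_0\ge\lam_c(1+\lam)^{-d}\ge c/d$. For the second, note that $w_0=1$ when the fugacity is $\lam_c$ and all $w_i$ equal $1$. Each factor $(1+R_i)^{-1}=1-w_i^2/d$ is at least $1/6$, so $\log R_0$ is within $C(\sigma+\delta)$ of its value in that case. Hence $|w_0-1|\le C(\sigma+\delta)$, and also $|\langle w_i\rangle-1|\le\sigma$.

For the third bound, let $\rho=\langle w_i^2\rangle\le9$, $V=\rho-\langle w_i\rangle^2$ and $y=(1-\rho/d)^d$. By the AM--GM inequality $R_0\le(1+\delta)\lam_cy$, so
\[ w_0^2\rho\le(1+\delta)\frac{d\rho\lam_cy}{1+\lam_cy}=(1+\delta)\Big(1-\frac{1-Q(\rho)}{1+\lam_cy}\Big),\qquad Q(\rho)=\lam_c(1-\rho/d)^d(d\rho-1). \]
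We have $Q(1)=1$ and $Q'(1)=0$, and $(\log Q)''\le-\rho^{-2}\le-1/81$ wherever $Q>0$. Thus $Q(\rho)\le1-c(\rho-1)^2$, and
\[ \kappa^2=w_0^2\rho-w_0^2V\le1+\delta-c\big((\rho-1)^2+V\big). \]
Since $\sigma^2=V+(\langle w_i\rangle-1)^2$ and $|\langle w_i\rangle-1|\le|\rho-1|+V$, the last bracket is at least $c\sigma^2$. Now $\kappa\le(1+\kappa^2)/2$ completes the proof of~\eqref{eq:three}.

In~\eqref{eq:f0}, write $w_0\langle w_i|f_i|\rangle=\kappa M-w_0\langle w_i(M-|f_i|)\rangle$ and apply~\eqref{eq:three}. The term $C\delta\sigma$ is at most half of $c\sigma^2M$ plus $O(\delta^2/M)$. We obtain
\[ |f_0|\le M+\delta M+\frac{C\delta^2}M-c\,\Big\langle\int_0^1\big[(w_i-1)^2M+w_i(M-|f_i|)\big]\,\mathrm ds\Big\rangle. \]
Each of these integrals is at least $cM^3$. Indeed, if $|f_i|\le M/2$ then the integrand is at least $7M/16$. Otherwise $\psi(R_i)$ moves at speed at least $M/4$, so $w_i$ is monotone with speed at least $M/48$, and $\int_0^1(w_i-1)^2\,\mathrm ds\ge cM^2$. Therefore $|f_0|\le M+\delta^{3/2}(K+C/K-cK^3)$, which is at most $M$ for large $K$.
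\end{proof}

The response is smaller at vertices whose neighborhood is nearly a disjoint clique. Let $\phi_{G,v}(\lam)=Z_{G-N[v]}(\lam)/Z_G(\lam)$. Let $b_v\Delta^2$ be the number of induced three-vertex paths with $v$ as an endpoint. Then $b_v\le1$ and $\sum_vb_v=2P_3(G)/\Delta^2$, and deleting vertices cannot increase $b_v$.

\begin{lemma}\label{lem:local}
We have $|\log\phi_{G,v}(\lam)-\log\phi_{G,v}(\lam_c)|\le Cr_v$, where $r_v=\delta+b_v\sqrt\delta$.
\end{lemma}

\begin{proof}
Summing over independent subsets $A$ of $N[v]$ gives
\[ \frac1{\phi_{G,v}(\lam)}=\sum_A\lam^{|A|}\,\mu_{G-N[v],\lam}\big(I\cap N[A]=\emptyset\big). \]
For $u\in N[v]$ let $\xi_u=\delta+C\sqrt\delta\,|N[u]\setminus N[v]|/\Delta\le C$. The probability above is a product of probabilities that single vertices are unoccupied in induced subgraphs. By Lemma~\ref{lem:response}, the logarithm of the term indexed by $A$ therefore changes by at most $\sum_{u\in A}\xi_u$ between $\lam_c$ and $\lam$. So the whole sum changes by at most
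\[ \sum_A(C\lam_c)^{|A|}\sum_{u\in A}\xi_u\le C\lam_c(1+C\lam_c)^\Delta\sum_{u\in N[v]}\xi_u\le Cr_v\,, \]
where we used $\sum_{u\in N[v]}|N[u]\setminus N[v]|=b_v\Delta^2$. The sum is at least $1$ at both fugacities, so the same bound holds for its logarithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freeze}]
Given the history before step $i$, every independent set $A$ of $F_i$ satisfies
\[ \EE\big[(1+\theta)^{|I_i|}\one_{A_i=A}\big]=\theta^{|A|}\mu_{F_i,\lam_c}(A\subseteq I)=(\theta\lam_c)^{|A|}\frac{Z_{F_i-N[A]}(\lam_c)}{Z_{F_i}(\lam_c)}\,. \]
These ratios telescope. So prescribed values of $A_0,\dots,A_{j-1},I_j$ that partition $I$ contribute $\theta^{|S_j|}\lam_c^{|I|}/Z_G(\lam_c)$ to the left side of~\eqref{eq:unbiased}. Summing over all such partitions proves~\eqref{eq:unbiased}.

Let $Y_F(i)=Z_F(\lam_i)/Z_F(\lam_c)$, and for $0\le i<j$ put
\[ X_i=(1+\theta)^{|I_i|}\,\frac{Y_{F_{i+1}}(j-i-1)}{Y_{F_i}(j-i)}\,. \]
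Then $\hat W_j=\prod_iX_i$. By~\eqref{eq:unbiased} applied to $F_i$, the quantity $Y_{F_i}(j-i)$ is the conditional expectation of $W_j/W_i$. Hence $X_i$ has mean $1$ given the history before step $i$. The expectations below are conditional on this history.

We have $1\le Y_{F_i}(j-i)/Y_{F_i}(j-i-1)\le(1+\theta)^n$. Deleting the closed neighborhoods of the vertices of $A_i$ one at a time and using Lemma~\ref{lem:local}, we get
\[ |\log X_i|\le2\theta n+C\sum_{v\in A_i}r_v\,. \]
Since $\EE X_i^2=1+\EE(X_i-1)^2$ and $\EE X_i^{-1}=1+\EE[(X_i-1)^2/X_i]$, both moments are at most $1+\EE[(\log X_i)^2e^{2|\log X_i|}]$. The event $A_i=\{v\}$ has probability at most $\theta\lam_c$. The event $|A_i|=\ell$ has probability at most $(\theta n)^\ell$, and $\theta n\le\delta_0$. Separating the cases $|A_i|=0$, $|A_i|=1$ and $|A_i|\ge2$ shows that both moments are at most
\[ 1+C\theta^2n^2+C\theta\lam_c\sum_vr_v^2\le1+\frac{C(1+T)}J\,. \]
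Here we used $r_v^2\le2\delta^2+2\delta b_v$. Multiplying over the at most $J$ steps finishes the proof.
\end{proof}

\subsection{Fixing the size}

We first need a stability version of an inequality of Cutler and Radcliffe~\cite{CR}.

\begin{lemma}\label{lem:occ}
For all $\lam>0$ we have $\EE_{G,\lam}|I|\ge\alpha_K(\lam)n$. Moreover, $\EE_{G,\lam_c}|I|\ge\alpha_cn+cP_3(G)/\Delta^3$.
\end{lemma}

\begin{proof}
Let $D_v=|I\cap N[v]|$. Then $1\le\Pr(D_v=0)+\EE D_v-\Pr(D_v=2)$, and $\Pr(D_v=0)=\Pr(v\in I)/\lam$. Summing over $v$ gives
\[ n+\sum_v\Pr(D_v=2)\le(1/\lam+\Delta+1)\,\EE|I|\,. \]
If $u$ and $w$ are nonadjacent neighbors of $v$, then $I\cap N[v]=\{u,w\}$ with probability at least $\lam^2(1+\lam)^{-3(\Delta+1)}$. At $\lam_c$ this is at least $c/\Delta^2$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $\mu$ be the hard-core model at fugacity $\lam\le\lam_c$ on an induced subgraph of $G$. For every integer $\ell$ we have $\mu(|I|\le\ell)\,\mu(|I|\ge\ell)\le n^C\mu(|I|=\ell)$.
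\end{lemma}

\begin{proof}
A Glauber step out of $\{|I|<\ell\}$ lands in $\{|I|=\ell\}$. So the Poincar\'e inequality for the indicator of the first event gives $\mu(|I|<\ell)\mu(|I|\ge\ell)\le Cn^C\mu(|I|=\ell)$, by Theorem~\ref{thm:crit}.
\end{proof}

We will use the following form of Markov's inequality. If a random variable with values in $\{0,\dots,n\}$ has mean at most $k$, then it is at most $k$ with probability at least $1/(n+1)$. The same holds with `at least $k$' in both places.

Suppose that $\eta\le\delta_0/33$. Let $\Lambda$ be the list of those fugacities $(1+1/n)^{-i}\lam_c$, $i\ge0$, that are at least $1/n$. If $\eta>0$ and $P_3(G)\le C_0\Delta^3\eta\alpha_cn$, where $1/C_0$ is the constant in Lemma~\ref{lem:occ}, then set $\delta=33\eta$ and add $\lam_1,\dots,\lam_J$ to $\Lambda$. In this case $T\le Ct$.

\begin{lemma}\label{lem:ensemble}
Some $\lam\in\Lambda$ satisfies $\mu_{G,\lam}(|I|=k)\ge e^{-Ct}n^{-C}$.
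\end{lemma}

\begin{proof}
Suppose first that $\EE_{G,\lam_c}|I|\ge k$. Since $\EE_{G,\lam}|I|\le\lam n$, the mean equals $k$ at some $\lam\in[1/n,\lam_c]$. There Lemma~\ref{lem:hit} gives $\mu_{G,\lam}(|I|=k)\ge n^{-C}$. Rounding $\lam$ up to a point of $\Lambda$ changes this probability by a factor of at most $e$.

Now suppose that $\EE_{G,\lam_c}|I|<k$. By Lemma~\ref{lem:occ}, the fugacities $\lam_j$ were added to $\Lambda$. By~\eqref{eq:basic} we have $\alpha_K(\lam_J)\ge(1+\delta/33)\alpha_c=k/n$, and so $\mu_{G,\lam_J}(|I|\ge k)\ge1/(n+1)$. For any family $\mathcal E$ of independent sets, Theorem~\ref{thm:freeze} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:compare}
\mu_{G,\lam_j}(\mathcal E)^2\le e^{C(1+T)}\Pr(O_j\in\mathcal E),\qquad\Pr(O_j\in\mathcal E)^2\le e^{C(1+T)}\mu_{G,\lam_j}(\mathcal E).
\end{equation}
Let $q_j=\Pr(|O_j|\ge k\mid S_j)$. If $q_0>1/2$, then Lemma~\ref{lem:hit} shows that $\lam_c$ has the required property. So assume that $q_0\le1/2$.

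Given $S_j$ and $A_j$, the set $I_j\setminus A_j$ follows the hard-core model on $F_{j+1}$ at fugacity $\lam_c/(1+\theta)$. This law is pointwise at least half of $\mu_{F_{j+1},\lam_c}$. Since $O_j=S_{j+1}\cup(I_j\setminus A_j)$, it follows that $\EE[q_{j+1}\mid S_j]\le2q_j$. Hence
\[ \Pr(q_j\le\tfrac12<q_{j+1})\le4\,\EE[q_j\one_{q_j\le1/2}]\le8\,\EE[q_j(1-q_j)]\,. \]
If $q_J>1/2$ then the sequence $(q_j)$ crosses $1/2$ at some step. So by Lemma~\ref{lem:hit},
\[ \Pr(|O_J|\ge k)\le\Pr(q_J>\tfrac12)+2\,\EE[q_J(1-q_J)]\le8\sum_{j=0}^J\EE[q_j(1-q_j)]\le n^C\sum_{j=0}^J\Pr(|O_j|=k)\,. \]
The left side is at least $e^{-Ct}n^{-C}$ by the first inequality in~\eqref{eq:compare}. Applying the second inequality to the largest term on the right completes the proof.
\end{proof}

\subsection{Approximate counting and sampling}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Suppose first that $\eta>\delta_0/33$, so that $t\ge ck$. Choosing vertices one at a time and using $\Delta+1\le n/k$, we find
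\[ (n/k)^k\le\frac1{k!}\prod_{j<k}\big(n-j(\Delta+1)\big)\le i_k(G)\le\binom nk\le(en/k)^k. \]
So $(n/k)^k$ is a relative $k$-approximation, and a uniformly random $k$-set is independent with probability at least $e^{-k}$. Both parts follow, the second by rejection sampling.

Now let $\eta\le\delta_0/33$. For each $\lam\in\Lambda$ we can generate a weighted sample $(O,W)$ in polynomial time. We use Freeze if $\lam>\lam_c$, and otherwise we draw $O$ from $\mu_{G,\lam}$ and set $W=1$. With $\hat W=W/\EE W$ we have
\begin{equation}\label{eq:ik}
i_k(G)=\frac{Z_G(\lam)}{\lam^k}\,\mu_{G,\lam}(|I|=k),\qquad Z_G(\lam)=Z_G(\min\{\lam,\lam_c\})\,\EE W,
\end{equation}
and $\mu_{G,\lam}(|I|=k)=\EE[\hat W\one_{|O|=k}]$. Choose $M=e^{Ct}n^C$ large enough to bound $|\Lambda|$, $\EE\hat W^2$, $\EE\hat W^{-1}$ and the reciprocal of the probability in Lemma~\ref{lem:ensemble}.

For (b), take $\poly(M,1/\eps)$ weighted samples for each $\lam\in\Lambda$. By Chebyshev's inequality, with probability at least $1-\eps/10$ they determine every $\EE W$ to relative error $\eps/10$ and every $\mu_{G,\lam}(|I|=k)$ to additive error $\eps/(10M)$. Select the $\lam$ with the largest estimate of this probability. Its true value is at least $1/(2M)$, and~\eqref{eq:ik} gives the count.

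To sample, let $K$ be $20M^2/\eps$ times the estimate of $\EE W$ at the selected $\lam$. Generate weighted samples, and accept $O$ with probability $\min\{1,W/K\}\one_{|O|=k}$. Without the truncation, the accepted set would be exactly uniform. The truncation removes mass at most $\EE[\hat W\one_{\hat W>10M^2/\eps}]\le\eps/(10M)$ from a total of at least $1/(2M)$. So the accepted set is within distance $\eps/5$ of uniform, and $\poly(M,1/\eps)$ trials produce one with probability at least $1-\eps/10$.

For (a), if $t\le\log n$ then we use (b). Otherwise $\log M=O(t)$. For each $\lam\in\Lambda$, the median of $O(\log n)$ values of $W$ is then a relative $O(t)$-approximation to $\EE W$, by Markov's inequality. This gives relative $O(t)$-approximations to all the values $Z_G(\lam)$. By~\eqref{eq:ik} and Lemma~\ref{lem:ensemble},
\[ i_k(G)\le\min_{\lam\in\Lambda}Z_G(\lam)\lam^{-k}\le M\,i_k(G)\,, \]
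so we output our estimate of this minimum.
\end{proof}

\section{Hardness}\label{sec:hard}

We deduce Theorem~\ref{thm:hard} from Theorem~\ref{thm:hc}(b) and the following two results.

\begin{theorem}[{\cite[Corollary 1.8 and Remark 1.9]{JLY}}]\label{thm:JLY}
There is an absolute constant $c>0$ with the following property. Fix $\Delta\ge3$ and $0<\xi<1/2$, and let $\delta_m=\Theta(m^{-1/2+\xi})$ be positive rationals computable in time $\poly(m)$. Unless \textup{NP=RP}, no randomized polynomial-time algorithm gives a relative $(c\delta_m^2m/\Delta)$-approximation to $Z_F((1+\delta_m)\lam_c)$ on all sufficiently large $m$-vertex $\Delta$-regular graphs $F$.
\end{theorem}

\begin{theorem}[\cite{SS14,GSV15}]\label{thm:SS}
For fixed $\Delta\ge3$ and $\lam>\lam_c$ there is $c>0$ such that, unless \textup{NP=RP}, no randomized polynomial-time algorithm gives a relative $cm$-approximation to $Z_F(\lam)$ on $m$-vertex $\Delta$-regular graphs $F$.
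\end{theorem}

The reduction in~\cite{DP} uses a quadratic amount of padding. We use much less by trying each likely size of the independent set inside the instance.

\begin{lemma}\label{lem:pad}
Fix $\Delta\ge3$ and $\gamma,\bar\lam>0$. Let $\lam\in[\lam_c,\bar\lam]$ be rational, let $n$ be large and even, and suppose that
\begin{equation}\label{eq:pad}
\alpha_K(\lam)n+2\lam m\le k\le\alpha_B(\lam)(n-m)-\gamma n\,.
\end{equation}
Given a $\Delta$-regular graph $F$ on $m$ vertices, one can compute in polynomial time $\Delta$-regular graphs $G_j$ on $n$ vertices and numbers $c_j>0$, for $0\le j\le2\lam m$, such that
\[ n^{-2}Z_F(\lam)\le\max_jc_j\,i_k(G_j)\le Z_F(\lam)\,. \]
\end{lemma}

\begin{proof}
Consider graphs on $n-m$ vertices made of $b$ copies of $K_{\Delta,\Delta}$, some copies of $K_{\Delta+1}$, and one $\Delta$-regular graph of order between $\Delta+1$ and $2\Delta+1$. The last graph exists since $\Delta(n-m)$ is even. As $b$ increases, the expected size of a hard-core sample moves in steps of $O(1)$ from $\alpha_K(\lam)(n-m)+O(1)$ to $\alpha_B(\lam)(n-m)+O(1)$. By~\eqref{eq:pad} we can choose such a graph $H_j$ with expected size $k-j+O(1)$, and it contains $\Omega(n)$ copies of $K_{\Delta+1}$.

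These cliques contribute a binomial variable to the size, and the remaining components contribute an independent variable of variance $O(n)$. Chebyshev's inequality and Stirling's formula give $\mu_{H_j,\lam}(|I|=k-j)=\Omega(n^{-1/2})$.

Let $G_j$ be the disjoint union of $F$ and $H_j$, and let $c_j=\lam^k/Z_{H_j}(\lam)$. Then
\[ c_j\,i_k(G_j)/Z_F(\lam)=\mu_{G_j,\lam}(|I|=k)\le1\,. \]
Since $\EE_{F,\lam}|I|\le\lam m$, some $j\le2\lam m$ has $\mu_{F,\lam}(|I|=j)\ge1/(2m+2)$. For this $j$ the displayed probability is $\Omega(n^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:pad}, relative $x$-approximations to the numbers $i_k(G_j)$ give a relative $(x+2\log n)$-approximation to $Z_F(\lam)$. In all three cases $\log n=o(x)$.

We first check that~\eqref{eq:pad} holds, with $\gamma=0.3/(\Delta+1)$, whenever
\[ k\le n/(\Delta+1),\qquad\lam=(1+\delta)\lam_c,\qquad0<\delta\le\eta/2,\qquad m\le\eta n/200\,. \]
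Here $\eta\le1$ by~\eqref{eq:basic}. The lower bound on $k$ follows from $\alpha_K(\lam)\le(1+\delta)\alpha_c$ and $\lam\le34\alpha_c$. The upper bound follows from $\alpha_B(\lam)\ge\lam/(2+2\lam)\ge e/(2\Delta+2)$.

For (a), let $\eta_0=\alpha/\alpha_c-1$ and fix a rational $\delta=\min\{\delta_\Delta,\eta_0/4\}$, taking $\delta_\Delta$ rational. Given $m$, let $n$ be the least even integer with $\eta_0n\ge400m$. The conditions above hold for large $m$, and $\delta^2m=\Omega_\Delta(t)$. Apply Theorem~\ref{thm:hc}(b).

For (b), given $m$, let $n$ be the least even integer with $n^\beta\ge200\alpha_cm$, and put $\delta_m=\eta/2$. Then $\eta n\ge200m$ and $\eta n\sim200m$. So $\delta_m^2m/\Delta=\Theta(t)$ with absolute constants, and $\delta_m=\Theta(m^{-1/2+\xi})$ with $\xi=3/2-1/\beta\in(0,1/2)$. Apply Theorem~\ref{thm:JLY}.

For (c), by (a) we may assume that $\alpha>1/(\Delta+1)$. Any large enough $\lam$ then satisfies $\alpha_K(\lam)<\alpha<\alpha_B(\lam)$. So~\eqref{eq:pad} holds for some $\gamma>0$ when $n$ is a large constant multiple of $m$. Apply Theorem~\ref{thm:SS}.
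\end{proof}

\section{The hard-core model at a fixed distance above the threshold}\label{sec:gadget}

It remains to prove Theorem~\ref{thm:hc}(b). We encode Max-Cut using gadgets of size $\Theta(\delta^{-2})$, and the task is to determine the contribution of each gadget to $\log Z$ up to an additive constant independent of $\delta$.

In this section all constants depend only on $\Delta$, and $\asymp$ denotes equality up to such constant factors. We keep $d=\Delta-1$ and $\lam=(1+\delta)\lam_c$, with $\delta$ sufficiently small. The integers $\ell$ and $N$ satisfy
\begin{equation}\label{eq:params}
\ell\ge1/\delta,\qquad\ell^2\le\eps_1N\,,
\end{equation}
where $\eps_1\le1$ is a constant chosen in Lemma~\ref{lem:good}. In particular $N\ge\delta^{-2}$.

\subsection*{The gadget and its first moment}

The gadget $B$ is a random bipartite multigraph. Each of its sides $0$ and $1$ has $N$ \emph{inner} vertices and three \emph{bundles} of $\ell$ \emph{terminals}. Its edges are $d$ uniformly random perfect matchings between the two sides, and one uniformly random perfect matching between their inner vertices, all independent.

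Let $\tau$ be a set of terminals, with $\tau_i$ of them on side $i$, and let $a=(a_0,a_1)$. Write $X(\tau,a)$ for the number of independent sets of $B$ that have terminal set $\tau$ and $a_i$ inner vertices on side $i$. Put $\omega(\tau,a)=\lam^{a_0+a_1+|\tau|}X(\tau,a)$ and $Z_B(\tau)=\sum_a\omega(\tau,a)$.

For $p=(p_0,p_1)$ let $\pi_p$ be the distribution on $\{10,01,00\}$ with masses $p_0$, $p_1$ and $1-p_0-p_1$. Write $S(p)$ for its entropy and $S_2$ for the binary entropy, and define
\[ \Phi_\lam(p)=(p_0+p_1)\log\lam+\Delta S(p)-d\big(S_2(p_0)+S_2(p_1)\big). \]
It is known that $\Phi_{\lam_c}$ has the unique maximizer $p^c=(1/\Delta,1/\Delta)$~\cite{DFJ,MWW}. We use the coordinates $u=(p_0+p_1)/2-1/\Delta$, $v=(p_0-p_1)/2$ and $z=v^2$.

\begin{lemma}\label{lem:land}
The maximum $\Phi^*$ of $\Phi_\lam$ is attained at two points $p^\pm$ with $(u,v)=(u^*,\pm\sqrt{z^*})$, where $u^*\asymp z^*\asymp\delta$. For all $p$ we have $\Phi^*-\Phi_\lam(p)\asymp\rho(p)^2$, where $\rho(p)=|u-u^*|+|z-z^*|$.
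\end{lemma}

\begin{proof}
As $\Phi_\lam$ is even in $v$, it is analytic in $(u,z)$ near $(0,0)$. Taylor expansion gives
\[ \Phi_{\lam_c}(p)-\Phi_{\lam_c}(p^c)=-\frac{2\Delta^2}{\Delta-2}u^2+\frac{\Delta^3}duz-\frac{\Delta^4(\Delta-2)}{6d^2}z^2+O(|u|^3+|z|^3). \]
Writing the quadratic form as $-A_1u^2+A_2uz-A_3z^2$, we have $A_2^2=3A_1A_3$, so it is negative definite. Passing from $\lam_c$ to $\lam$ adds $2(u+1/\Delta)\log(1+\delta)$. The maximizer in the $(u,z)$-plane therefore moves to $u^*=4\delta/A_1+O(\delta^2)$ and $z^*=A_2u^*/(2A_3)+O(\delta^2)$. Strong concavity gives the estimate in a fixed neighborhood of $p^c$. Outside it, both sides are of constant order because $p^c$ is the unique maximizer at $\lam_c$.
\end{proof}

A random perfect matching between two $n$-sets has no edge between given sets of sizes $b_0$ and $b_1$ with probability
\[ P_n(b)=\frac{(n-b_0)!\,(n-b_1)!}{n!\,(n-b_0-b_1)!}\,. \]
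Hence $\EE X(\tau,a)=\binom N{a_0}\binom N{a_1}P_N(a)\,P_{N+3\ell}(a_0+\tau_0,a_1+\tau_1)^d$. Fix a small neighborhood $U$ of $p^c$. For $p=a/N\in U$, comparing factorials gives
\[ \frac{P_{N+3\ell}(a_0+\tau_0,a_1+\tau_1)}{P_N(a)}=\frac{(1-p_0)^{3\ell-\tau_0}(1-p_1)^{3\ell-\tau_1}}{(1-p_0-p_1)^{3\ell-\tau_0-\tau_1}}\,e^{O(\ell^2/N)}. \]
So by Stirling's formula, uniformly in $\tau$ and $p\in U$,
\begin{equation}\label{eq:first}
\EE\,\omega(\tau,a)\asymp N^{-1}e^{N\Phi_\lam(p)}w_p(\tau),\qquad w_p(\tau)=g(p)^{3\ell}x_0(p)^{\tau_0}x_1(p)^{\tau_1},
\end{equation}
where
\[ g(p)=\Big(\frac{(1-p_0)(1-p_1)}{1-p_0-p_1}\Big)^d,\qquad x_i(p)=\lam\Big(\frac{1-p_0-p_1}{1-p_i}\Big)^d. \]
For $p\notin U$, Stirling's formula and uniform continuity give $\EE\,\omega(\tau,a)\le e^{N\Phi_\lam(p)+o(N)}\le e^{N\Phi^*-cN}$. A term with $p$ nearest to $p^+$ is at least $e^{N\Phi^*-O(\sqrt N)}$. Thus the terms with $p\in U$ account for at least half of $\EE Z_B(\tau)$, for every $\tau$.

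\subsection*{The second moment}

Let $\nu$ be a coupling of $\sigma=\sigma_0\sigma_1\sim\pi_p$ and $\sigma'=\sigma_0'\sigma_1'\sim\pi_{p'}$. Using mutual information, write $\mathcal I(\nu)=I(\sigma;\sigma')$ and $\mathcal K(\nu)=I(\sigma_0;\sigma_0')+I(\sigma_1;\sigma_1')$. The next lemma is in the spirit of the tensorization argument of~\cite{GSV15}.

\begin{lemma}\label{lem:info}
There is $\kappa>d/\Delta$ such that $\mathcal I(\nu)\ge\kappa\,\mathcal K(\nu)$ whenever $p$ and $p'$ are close enough to $p^c$.
\end{lemma}

\begin{proof}
Otherwise there are couplings $\nu_n\to\nu$, with marginals tending to $\pi_{p^c}$, such that $\mathcal I(\nu_n)<(d/\Delta+1/n)\mathcal K(\nu_n)$. In terms of relative entropy,
\[ \Delta D(\pi_p\|\pi_{p^c})-d\big(D(p_0\|1/\Delta)+D(p_1\|1/\Delta)\big)=\Phi_{\lam_c}(p^c)-\Phi_{\lam_c}(p)\,, \]
because the two sides differ by an affine function and both vanish to second order at $p^c$. The right side is positive for $p\ne p^c$. Suppose that $\nu$ is not a product measure. Applying the identity to the law of $\sigma$ given $\sigma'$ and averaging gives
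\[ \Delta\,\mathcal I(\nu)>d\big(I(\sigma_0;\sigma')+I(\sigma_1;\sigma')\big)\ge d\,\mathcal K(\nu)\,, \]
a contradiction.

So $\nu$ is a product measure. Let $1+f_n$ be the density of $\nu_n$ with respect to the product of its marginals, so that $f_n\to0$. Then $2\mathcal I(\nu_n)\sim\|f_n\|_2^2$ and $2\mathcal K(\nu_n)\sim\langle f_n,e_0\rangle^2+\langle f_n,e_1\rangle^2$, where the unit vector $e_i$ is the product of the standardized versions of $\sigma_i$ and $\sigma_i'$. Under $\pi_{p^c}$ the correlation of $\sigma_0$ and $\sigma_1$ is $-1/d$, so $\langle e_0,e_1\rangle\to d^{-2}$. Hence $\mathcal K(\nu_n)\le(1+d^{-2}+o(1))\mathcal I(\nu_n)$. This is again a contradiction, since $1+d^{-2}<\Delta/d$.
\end{proof}

Let $Y(\tau,a)=X(\tau,a)/\EE X(\tau,a)$.

\begin{lemma}\label{lem:second}
There is a finite constant $\Gamma$ such that $\EE[Y(\tau,a)Y(\tau',a')]\to\Gamma$ along any sequence with $N\to\infty$, $\ell^2/N\to0$ and $a/N,\,a'/N\to p^c$. The terminal sets $\tau$ and $\tau'$ may be arbitrary.
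\end{lemma}

\begin{proof}
Choose uniformly random subsets $A_0,A_1,A_0',A_1'$ of an $n$-set, with sizes $b_0,b_1,b_0',b_1'$. Let $h_n(y)$ be the probability that $|A_i\cap A_i'|=y_i$ for $i=0,1$. Let $q_n(y)$ be the same probability conditioned on $A_0\cap A_1=A_0'\cap A_1'=\emptyset$, and put $R_n=q_n/h_n$. By Bayes' rule, two configurations with these sizes and with overlaps $y$ are both independent in a random perfect matching with probability $R_n(y)P_n(b)P_n(b')$. Therefore
\begin{equation}\label{eq:YY}
\EE[Y(\tau,a)Y(\tau',a')]=\sum_yh_N(y)\,R_N(y)\,R_{N+3\ell}(y+y^0)^d,
\end{equation}
where $y^0_i$ is the size of $\tau\cap\tau'$ on side $i$, and the sizes in the last factor include the terminals.

The probability $q_n(y)$ is a sum over two free entries of the probabilities of $3\times3$ contingency tables with fixed margins. Each table is $n\nu$ for a coupling $\nu$ as above, and $\mathcal K=\mathcal K(\nu)$ is determined by $y$. By Stirling's formula, a table with entries $n_{ij}$ has probability $\asymp n^{5/2}e^{-n\mathcal I(\nu)}\prod(n_{ij}+1)^{-1/2}$. Fix a small $\gamma>0$. If some entry is less than half its mean then $\mathcal I(\nu)\ge c$, so in all cases this probability is at most $Cn^{-2}e^{-(1-\gamma)n\mathcal I(\nu)}$. The same computation for $2\times2$ tables gives
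\[ cn^{-1}e^{-n\mathcal K}\le h_n(y)\le Cn^{-1}e^{-(1-\gamma)n\mathcal K}. \]
By Pinsker's inequality, the sum of $e^{-\gamma n\mathcal I(\nu)}$ over the two free entries is $O(n)$. Lemma~\ref{lem:info} now gives $q_n(y)\le Cn^{-1}e^{-(1-2\gamma)\kappa n\mathcal K}$. Thus $R_n(y)\le Ce^{\zeta n\mathcal K}$, where $\zeta=1-(1-2\gamma)\kappa$ is less than $1/\Delta$ for small $\gamma$.

Let $\mathcal K^+$ be the value of $\mathcal K$ in the last factor of~\eqref{eq:YY}. Regard $\mathcal K$ as a function of the normalized sizes and overlaps, which change by $O(\ell/N)$ when the terminals are included. Near its zero set this function is smooth and nonnegative, so its gradient is $O(\sqrt{\mathcal K})$. Elsewhere it is uniformly continuous and bounded away from zero. In both cases $(N+3\ell)\mathcal K^+\le(1+\gamma)N\mathcal K+O(1)$ for large $N$.

For small $\gamma$ we have $\Delta\zeta(1+\gamma)<1-\gamma$. So the summand in~\eqref{eq:YY} is at most $CN^{-1}e^{-cN\mathcal K}\le CN^{-1}e^{-c|\xi|^2}$, where $\xi_i=(y_i-a_ia_i'/N)/\sqrt N$. For bounded $\xi$, Stirling's formula shows that $Nh_N$ and $Nq_N$ converge uniformly to Gaussian densities in $\xi$ that depend only on $\Delta$. For $q_N$ this uses the bound on tables above to sum over the free entries. Including the terminals shifts $\xi$ by $O(\ell/\sqrt N)=o(1)$, so $R_{N+3\ell}(y+y^0)$ has the same limit as $R_N(y)$. The lemma follows by dominated convergence.
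\end{proof}

\subsection*{Good gadgets}

Put $\Xi=\delta^{-1/2}e^{N\Phi^*}$ and $x_i^\pm=x_i(p^\pm)$. Given signs $s,s_1,s_2,s_3$, form a random set $\tau$ by including each terminal in bundle $b$ on side $i$ independently with probability $x_i^s/(1+x_i^s+x_i^{s_b})$. We call a gadget \emph{good} if, for each of the sixteen choices of signs,
\begin{equation}\label{eq:good}
Z_B(\tau)\ge c_0\,\Xi\,w_{p^s}(\tau)
\end{equation}
holds with probability at least $9/10$ over $\tau$.

\begin{lemma}\label{lem:good}
There are constants $c_0,\eps_1>0$ such that, under~\eqref{eq:params}, $B$ is good with probability at least $c_0$.
\end{lemma}

\begin{proof}
Let $\Omega^s$ be the set of $a$ for which $\rho(a/N)\le N^{-1/2}$ and $v$ has sign $s$. Since $z^*\asymp\delta\ge N^{-1/2}$, on this set $u$ and $v$ range over intervals of lengths $\asymp N^{-1/2}$ and $\asymp(N\delta)^{-1/2}$, and $|\Omega^s|\asymp N\delta^{-1/2}$. Let $V^s(\tau)=\sum_{a\in\Omega^s}\omega(\tau,a)\le Z_B(\tau)$.

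Call $\tau$ \emph{balanced} if $|\tau_0-\tau_1|\le\sqrt{N\delta}$. Under each of the sixteen distributions, $\EE(\tau_0-\tau_1)^2=O(\ell^2\delta+\ell)=O(\eps_1N\delta)$. So for small $\eps_1$, the set $\tau$ is balanced with probability at least $19/20$. We have
\[ \log w_p(\tau)=3\ell\log g+\frac{\tau_0+\tau_1}2\log(x_0x_1)+\frac{\tau_0-\tau_1}2\log\frac{x_0}{x_1}\,. \]
The functions $g$ and $x_0x_1$ are analytic in $(u,z)$, so they vary by $O(N^{-1/2})$ over $\Omega^s$. The ratio $x_0/x_1$ varies by $O((N\delta)^{-1/2})$. For balanced $\tau$ it follows that $w_p(\tau)\asymp w_{p^s}(\tau)$ on $\Omega^s$. By~\eqref{eq:first} and Lemma~\ref{lem:land}, we then have $\EE V^s(\tau)\asymp\Xi\,w_{p^s}(\tau)$.

Let $\eps\in(0,1)$, and fix one variable $Y_0=Y(\emptyset,a)$ with $a\in\Omega^+$. If $\eps_1$ and $\delta$ are small enough, then Lemma~\ref{lem:second} gives $\EE Y_0^2\le\Gamma+1$ and $\EE(Y(\tau,a)-Y_0)^2\le\eps$ for all $\tau$ and all $a\in\Omega^\pm$. By the Paley--Zygmund inequality, $Y_0\ge1/2$ with probability at least $1/(4\Gamma+4)$.

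The ratio $V^s(\tau)/\EE V^s(\tau)$ is a convex combination of the variables $Y(\tau,a)$. So it differs from $Y_0$ by more than $1/4$ with probability at most $16\eps$. By Markov's inequality, with probability $1-O(\eps)$ over $B$, the sets $\tau$ for which this happens have mass at most $1/20$ under all sixteen distributions. Fix $\eps$ so that this exceptional probability is at most $1/(8\Gamma+8)$. Then with probability at least $1/(8\Gamma+8)$, each distribution gives mass at least $9/10$ to balanced sets $\tau$ with $V^s(\tau)\ge\EE V^s(\tau)/4$.
\end{proof}

\subsection*{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hc}(b)]
Max-Cut is APX-complete on cubic graphs~\cite{AK}. So there is $\gamma>0$ such that it is NP-hard to estimate the maximum cut size $\operatorname{mc}(H)$ of an $r$-vertex cubic graph $H$ to within $\gamma r$.

Let $L$ be a large constant, and put $\ell=\lceil L/\delta\rceil$ and $N=\lceil\ell^2/\eps_1\rceil$. The constants $c$ and $C$ below do not depend on $L$. For each vertex $x$ of $H$ take an independent gadget $B_x$, conditioned on being good. Since $\delta$ is fixed, this is a fixed finite distribution. Assign the three bundles on each side of $B_x$ to the three edges at $x$. For each edge $xy$ and each side, join the corresponding bundles of $B_x$ and $B_y$ by a perfect matching. This gives a $\Delta$-regular multigraph $F_0$, and
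\[ Z_{F_0}(\lam)=\sum_{(\tau_x)}\prod_xZ_{B_x}(\tau_x)\,, \]
where the sum is over choices of terminal sets that span no matching edge. For any densities $(p_x)$, the same sum of $\prod_xw_{p_x}(\tau_x)$ equals $\exp\big(\ell\sum_{xy\in E(H)}\Psi(p_x,p_y)\big)$, where
\[ \Psi(p,p')=\log\Big[g(p)g(p')\prod_{i=0,1}\big(1+x_i(p)+x_i(p')\big)\Big]. \]
By symmetry $\Psi(p^+,p^+)=\Psi(p^-,p^-)=:\Psi_0$, and
\[ \vartheta:=\Psi(p^+,p^-)-\Psi_0=\log\Big(1+\frac{(x_0^+-x_1^+)^2}{(1+2x_0^+)(1+2x_1^+)}\Big)\asymp z^*\asymp\delta\,. \]
Let $\mathcal Z=\Xi^r\exp\big(\frac32r\ell\Psi_0+\ell\vartheta\operatorname{mc}(H)\big)$. We show that $Z_{F_0}(\lam)$ is within a factor $C^r$ of $\mathcal Z$ with probability at least $0.99$.

For the lower bound, let the signs $(s_x)$ define a maximum cut. Choose $(\tau_x)$ among the allowed choices with probability proportional to $\prod_xw_{p^{s_x}}(\tau_x)$. The states of different matching edges are independent, and each $\tau_x$ has one of the sixteen distributions above. The event that~\eqref{eq:good} fails at $x$ has probability at most $1/10<\frac14(\frac34)^3$, and it is independent of the family of events at the non-neighbors of $x$. By the Lov\'asz local lemma, none of these events occurs with probability at least $(3/4)^r$. Hence $Z_{F_0}(\lam)\ge(3c_0/4)^r\mathcal Z$.

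For the upper bound, removing the conditioning costs a factor of at most $c_0^{-r}$ in expectation. So~\eqref{eq:first} gives
\[ \EE Z_{F_0}(\lam)\le C^r\sum_{(p_x)}\ \prod_xN^{-1}e^{N\Phi_\lam(p_x)}\prod_{xy\in E(H)}e^{\ell\Psi(p_x,p_y)}, \]
where each $p_x$ ranges over the points $a/N$ in $U$. The function $\Psi$ is unchanged when $v$ and $v'$ both change sign. It can therefore be written as $\Psi_1+vv'\Psi_2$, with $\Psi_1$ and $\Psi_2$ analytic in $(u,z,u',z')$. Let $s$ and $s'$ be the signs of $v$ and $v'$, with zero counted as positive. Since $\sqrt{zz'}$ lies between $z$ and $z'$, we get
\[ \Psi(p,p')\le\Psi(p^s,p^{s'})+C\big(\rho(p)+\rho(p')\big). \]
Now use Lemma~\ref{lem:land}, the bound $\ell^2\le N$, and $(z-z^*)^2\ge z^*(|v|-\sqrt{z^*})^2$. They give
\[ \sum_pN^{-1}e^{N\Phi_\lam(p)+3C\ell\rho(p)}\le\frac{C'e^{N\Phi^*}}N\sum_pe^{-cN(u-u^*)^2-cN\delta(|v|-\sqrt{z^*})^2}\le C''\,\Xi\,. \]
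Summing over the $2^r$ sign patterns yields $\EE Z_{F_0}(\lam)\le C^r\mathcal Z$, and Markov's inequality gives the upper bound.

Finally, we remove repeated edges. Two of the random matchings in a gadget share $O(1)$ edges in expectation, even after conditioning. So with probability at least $0.99$ there are $O(r)$ repetitions. Replace each extra copy of an edge by two edges from its ends to the ends of the missing edge in a new copy of $K_{\Delta+1}$ minus an edge. Each replacement multiplies the partition function by a factor between $1$ and $(1+\lam)^{\Delta+1}$. The result is a simple $\Delta$-regular graph $F$ on $m\le CL^2r/\delta^2$ vertices, and with probability at least $0.98$,
\[ \Big|\log Z_F(\lam)-r\big(\log\Xi+\tfrac32\ell\Psi_0\big)-\ell\vartheta\operatorname{mc}(H)\Big|\le Cr\,. \]
The coefficients of $r$ and $\operatorname{mc}(H)$ here are fixed real numbers, and we need them only to constant precision. Since $\ell\vartheta\ge cL$, we can choose $L$ so that $\gamma\ell\vartheta\ge C+2$. We then choose $c_\Delta$ so that $c_\Delta\delta^2m\le r$. A relative $c_\Delta\delta^2m$-approximation to $Z_F(\lam)$ now determines $\operatorname{mc}(H)$ to within $\gamma r$, with overall probability at least $2/3$. This gives $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence NP=RP.
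\end{proof}

\end{document}
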